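\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{Synthetic Gauge Field Quadratic in the Spin of Lanthanide Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the synthetic magnetic field acting on an atom of spin $F$ can grow as $F^2$, compared with $F$ in earlier schemes. The Zeeman sublevels are joined into a two-leg ladder of $\Lambda$ and tripod couplings, which obeys the two-photon selection rule and has an exact dark state. We prove that this ladder has the low-energy spectrum of a two-level dark flux lattice whose wavelength is shortened by a factor of order $F$, with an error that is uniform in $F$. At strong coupling its lowest band is an arbitrarily flat Landau level, with a gap of order $F^2$ recoil energies and an arbitrarily small photon scattering rate. For dysprosium, the flux density and the gap are 21 times those of the two-level lattice. No dark-state lattice can improve on the $F^2$ law. We also show that a non-degenerate dressed state carries at most $8\pi F$ flux quanta per squared wavelength unless $\Delta m=\pm2$ couplings are used, and we construct one that carries $4F(F+1)$.
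\end{abstract}

\maketitle

Raman dressing lets neutral atoms move as if they were charged particles in a magnetic field~\cite{Lin}. Reaching the quantum Hall regime in this way requires a strong field and little spontaneous emission. Cui, Lian, Ho, Lev and Zhai~\cite{Cui} pointed out that lanthanides help on both counts: their narrow lines reduce heating, and their large spin $F$ multiplies the field by a factor of about $F$. Spin-orbit coupling~\cite{Burdick} and a synthetic Hall system~\cite{Chalopin} have since been realized with Dy.

The strongest extended fields are those of optical flux lattices~\cite{Cooper}. They can be compared through $n_\phi\lambda^2$, the mean number of flux quanta per squared optical wavelength. A vector light shift gives $n_\phi\lambda^2\propto F$~\cite{CD11}, and the $N$-state lattice of Cooper and Moessner~\cite{CM} gives up to $2\sqrt3N$. Both are linear in the number of sublevels, and neither is dark. Nascimbene and Dalibard~\cite{ND} suppressed the heating with a dark flux lattice. Sommer and Cooper~\cite{SC} found that such a lattice can have an exactly flat lowest band at strong coupling, and Burba {\it et al.}~\cite{Burba} gave a general recipe for this. These dark lattices use two sublevels, and the three-beam one has $n_\phi\lambda^2\le3\sqrt3/2\approx2.6$.

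Here we use the whole spin to shorten the magnetic unit cell in both directions. A chain of Raman transitions accumulates many photon recoils~\cite{Marte}, and a ring of $N$ states makes a one-dimensional lattice of period $\lambda/2N$~\cite{Campbell,Anderson}. The reciprocal cell of Ref.~\cite{CM} is likewise $N$ recoils long, but only one wide. To gain a factor $F$ in each direction, several long chains must interfere. The rule $|\Delta m|\le2$ leaves room for only two chains side by side. We show that two are enough: one carries the atom, and the other adds up amplitudes taken from different points of the first.

The result is a dark Landau level whose flux density and gap both grow as $F^2$. We then prove that this growth is optimal for dark states. Finally we show that, for non-degenerate dressed states, going beyond linear growth requires the $F_+^2$ tensor coupling, which is averaged away in the scheme of Ref.~\cite{Cui}.

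{\it The effective hamiltonian:} An atom of mass $M$ moves in the $xy$ plane, with a bias field along $\hat{\bf z}$. Beams of wavenumber $k=2\pi/\lambda$ propagate in the plane and couple the ground sublevels $m$ to the sublevels $m'=m,m\pm1$ of an excited level with spin $F+1$ and linewidth $\gamma$. We assume that (i) the transitions $m\to m'$ are spectrally resolved, so that each tone drives only its own transition, as in other multistate proposals~\cite{CM,CD13}; (ii) all tones have the same blue detuning $\Delta$, large compared with $\gamma$ and with the motional frequencies; and (iii) the motion along $z$ is frozen. Eliminating the excited level gives
\begin{equation}
H=\frac{{\bf p}^2}{2M}+V,\qquad V=L^\dagger L,\qquad
\Gamma=\frac{\gamma}{\hbar\Delta}\langle V\rangle .
\label{H}
\end{equation}
Here $L_{m'm}({\bf r})=\sqrt{\hbar/4\Delta}\,\Omega_{m'm}({\bf r})$, the $\Omega_{m'm}$ are Rabi frequencies, and $\Gamma$ is the photon scattering rate. Each row of $L$ involves at most three consecutive sublevels. We write $E_R=\hbar^2k^2/2M$ and $E_Q=\hbar^2Q^2/2M$.

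{\it The two-level parent lattice:} We first recall the three-beam lattice of Refs.~\cite{SC,Burba}, because we need a bound on its gap. Let $\zeta=e^{2\pi i/3}$, let ${\bf Q}_l$ ($l=0,1,2$) have length $Q$ and polar angle $2\pi l/3$, and put
\begin{equation}
\alpha_\pm({\bf r})=\sum_l\zeta^le^{\pm i{\bf Q}_l\cdot{\bf r}} .
\end{equation}
In units $\hbar=2M=Q=1$, a spinor $\Psi=(a,b)$ has the energy
\begin{equation}
\mathcal E_2[\Psi]=\|{\bf p}\Psi\|^2+U\|\Xi\|^2,\qquad \Xi=\alpha_+a+\alpha_-b .
\label{E2}
\end{equation}
Norms are taken over a unit cell, at fixed Bloch momentum ${\bf q}$. The reciprocal lattice is generated by ${\bf G}_l={\bf Q}_{l+1}-{\bf Q}_{l+2}$, with indices modulo 3. Under a lattice translation by $\boldsymbol\ell$, $a$ and $b$ acquire the phases $e^{i({\bf q}\mp{\bf Q}_0)\cdot\boldsymbol\ell}$.

The dark spinor is $\chi=(\alpha_-,-\alpha_+)$. Its squared norm is $\rho=4\sigma$, where $\sigma=\sum_ls_l$ and $s_l=\sin^2({\bf G}_l\cdot{\bf r}/2)$, so it has one node per cell. With $z=x+iy$ one finds $\partial_{\bar z}\chi=-\frac i2(\alpha_+^*,\alpha_-^*)$. This vector is orthogonal to $\chi$ and has squared norm $\rho/4$. For a dark state $\Psi=g\chi$ it follows that
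\begin{equation}
\|{\bf p}\Psi\|^2=4\|\partial_{\bar z}\Psi\|^2=\|\Psi\|^2+4\int\rho\,|\partial_{\bar z}g|^2 .
\end{equation}
The dark-state hamiltonian therefore has the Aharonov-Casher form $1+\Pi^\dagger\Pi$~\cite{AC}, where $[\Pi,\Pi^\dagger]=2B$ and $B=-\frac12\nabla^2\ln\rho$. The nodes carry no singular flux, since near each of them (say $z=0$) $\chi/z$ is nonzero and has a bounded gradient.

Let $\tau=s_0s_1+s_1s_2+s_2s_0$. Because $\sum_l{\bf G}_l=0$, we have $4\tau=\sigma^2+4s_0s_1s_2$ and $|\nabla\sigma|^2=\frac92\sigma-3\sigma^2+3\tau$. Also $\nabla^2\sigma=\frac92-3\sigma$. Hence
\begin{equation}
B=\frac{3\tau}{2\sigma^2}=\frac38\Big(1+\frac{4s_0s_1s_2}{\sigma^2}\Big)\ge\frac38 .
\end{equation}
The zero modes of $\Pi$ have $g$ meromorphic, with at most simple poles at the nodes. There is exactly one for each ${\bf q}$, and as in the lowest Landau level they form a band of Chern number $\pm1$. The rest of the spectrum of $\Pi^\dagger\Pi$ is that of $\Pi\Pi^\dagger=\Pi^\dagger\Pi+2B\ge3/4$.

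As $U\to\infty$, $\mathcal E_2$ increases to the kinetic energy restricted to $\Xi=0$. By monotone convergence of forms~\cite{Simon}, its eigenvalues $\mu_1({\bf q})\le\mu_2({\bf q})\le\dots$ increase to the dark-state ones. Fix $\epsilon>0$. The set of ${\bf q}$ on which
\begin{equation}
1-\epsilon<\mu_1\le1,\qquad \mu_2>7/4-\epsilon
\label{parent}
\end{equation}
is open and grows with $U$, and every ${\bf q}$ eventually belongs to it. By compactness it is the whole Brillouin zone for large $U$. A two-level atom is restricted to $Q\le k$, and this is the restriction we now remove.

{\it The Raman ladder:} Let $F=2n$. Choose weights $w_j>0$ and wavevectors ${\bf P}_j$ ($1\le j\le n$) with
\begin{equation}
\sum_jw_j=1,\qquad \sum_jw_j{\bf P}_j=0 ,
\label{center}
\end{equation}
wavevectors ${\bf S}_j=-{\bf S}_{-j}$ ($|j|\le n$), and a small number $\eta$. We write the amplitudes of the $2F+1$ sublevels as
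\begin{align}
\psi_{2j-1}&=\sqrt{w_j}\,e^{i{\bf P}_j\cdot{\bf r}}u_j,\qquad
\psi_{1-2j}=\sqrt{w_j}\,e^{-i{\bf P}_j\cdot{\bf r}}v_j,\nonumber\\
\psi_{2j}&=\eta\,(2n+1)^{-1/2}e^{-i{\bf S}_j\cdot{\bf r}}f_j .
\label{gauge}
\end{align}
The odd sublevels form one leg, cut in the middle into a $u$ chain and a $v$ chain. The even sublevels form the other leg. The coupling is
\begin{align}
\psi^\dagger V\psi={}&\frac{nU}{\eta^2}\sum_{j=1}^{n-1}\big(|u_{j+1}-u_j|^2+|v_{j+1}-v_j|^2\big)\nonumber\\
&+(2n+2)\,U\sum_{j=1}^{n+1}\big(|T_j|^2+|T_j'|^2\big),\label{V}\\
T_j={}&f_{j-1}-f_j+c_je^{i\boldsymbol\kappa_j\cdot{\bf r}}u_j,\nonumber\\
T_j'={}&f_{-j}-f_{1-j}+c_je^{-i\boldsymbol\kappa_j\cdot{\bf r}}v_j,\nonumber
\end{align}
with $f_{\pm(n+1)}=0$, $u_{n+1}=u_n$ and $v_{n+1}=v_n$. The $c_j$ vanish except at three ``taps'' $j=j_l$, where $c_j=\zeta^l$ and $\boldsymbol\kappa_j={\bf Q}_l$.

Each of the $2F$ squares in Eq.~(\ref{V}) is a row of $L$ with its own excited sublevel. The link $u_{j+1}-u_j$ uses $m'=2j$, the row $T_j$ with $j\le n$ uses $m'=2j-1$, and $T_{n+1}$ uses $m'=2n$. The mirror rows use $-m'$ and reversed beams. There are fewer rows than sublevels, so a dark state exists at every point.

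The design rests on the telescoping sum
\begin{equation}
\sum_j(T_j+T_j')=\sum_l\zeta^l\big(e^{i{\bf Q}_l\cdot{\bf r}}u_{j_l}+e^{-i{\bf Q}_l\cdot{\bf r}}v_{j_l}\big).
\label{tele}
\end{equation}
When the links hold $u_j=a$ and $v_j=b$, the right side is the amplitude $\Xi$ of Eq.~(\ref{E2}). The wavevectors ${\bf Q}_l$ are built up along the ladder, so they can be much longer than $k$. Our main result is the following.

{\bf Theorem.} {\it Let $Q=8k/\sqrt3$ if $F=8$, and $Q=0.44(F-5)k$ if $F\ge12$ is even. Then Eq.~(\ref{V}) is realized with one in-plane plane wave per transition. For every $\epsilon>0$ there are values of $\eta$ and $U/E_Q$, independent of $F$, for which the lowest band of $H$ has}

{\it (a) Chern number $\pm1$ and $n_\phi=3\sqrt3Q^2/8\pi^2$ states per unit area;}

{\it (b) a width below $\epsilon E_Q$ and a gap above $(\frac34-\epsilon)E_Q$;}

{\it (c) a scattering rate $\Gamma<\epsilon\,(\gamma/\Delta)E_Q/\hbar$.}

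{\it The light shifts obey $|L_{m'm}|^2\le(F+2)^2U/\eta^2=O(F^4)E_R$.}

For large spin this gives $n_\phi\lambda^2>(F-5)^2/2$. For bosonic Dy, $Q^2/k^2=64/3$, so $n_\phi\lambda^2=32\sqrt3\approx55$ and the gap bound tends to $16E_R$. For other large values of $F$, one uses $4n+1$ consecutive sublevels and shifts the rest away.

{\it Choice of the beams:} A row of $L$ can be multiplied by any plane wave without changing $V$. The link $u_{j+1}-u_j$ is thus made by two in-plane beams whenever $|{\bf P}_{j+1}-{\bf P}_j|\le2k$. Multiply $T_j$ by $e^{-i{\bf R}_j\cdot{\bf r}}$ and use Eq.~(\ref{gauge}). Its beams then have the wavevectors ${\bf S}_{j-1}-{\bf R}_j$ and ${\bf S}_j-{\bf R}_j$, and at a tap also ${\bf t}_l={\bf Q}_l-{\bf P}_{j_l}-{\bf R}_{j_l}$, where ${\bf P}_{n+1}={\bf P}_n$. Recall that ${\bf S}_0=0$, and place ${\bf S}_j$ at distance $k$ from both ${\bf R}_j$ and ${\bf R}_{j+1}$. All beams then have wavenumber $k$, provided that
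\begin{equation}
|{\bf R}_1|=|{\bf t}_l|=k,\quad
|{\bf P}_{j+1}-{\bf P}_j|,\ |{\bf R}_{j+1}-{\bf R}_j|\le2k .
\label{beams}
\end{equation}

For $F=8$ we put $d=4/\sqrt3$ and work in units of $k$, so that ${\bf Q}_0=(2d,0)$ and ${\bf Q}_{1,2}=(-d,\pm4)$. We take
\[
\begin{array}{c|ccc}
j&{\bf P}_j&{\bf R}_j&\text{tap}\\ \hline
1&(2d-2,0)&(1,0)&{\bf t}_0=(1,0)\\
2&(d-\frac32,\frac12)&(1-\frac d2,1)&\\
3&(-1,1)&(1-d,2)&{\bf t}_1=(0,1)\\
4&(-1,-1)&(1-d,0)&\\
5&(-1,-1)&(1-d,-2)&{\bf t}_2=(0,-1)
\end{array}
\]
The first two steps of ${\bf P}$ have length $1.88$, those of ${\bf R}$ have length $1.53$, and the others have length $2$ or $0$. Equation~(\ref{center}) holds with $w_1=\frac1{2d-1}-\frac1{20}$, $w_2=\frac1{10}$, $w_4=\frac{d-1}{2d-1}$ and $w_3=w_4-\frac1{20}$. This ladder uses 36 tones.

For $F\ge12$, let $Q'=Q-k\ge2k$, and take ${\bf R}_j={\bf P}_j$ and ${\bf t}_l=k\hat{\bf Q}_l$. The path ${\bf P}_j$ starts at $k\hat{\bf Q}_0$, runs straight to the three corners $Q'\hat{\bf Q}_l/2$ in turn, and stays at the last. The taps are at the corners. With steps no longer than $2k$, the number of steps needed is at most
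\[
(1+2\sqrt3)\,Q'/4k+5/2\le n-1 ,
\]
so Eq.~(\ref{beams}) can be met. Spread one third of the weight evenly over the $n$ points. Their mean $\bar{\bf P}$ has length at most $Q'/2$, so $-\bar{\bf P}/2$ lies within the circle inscribed in the triangle of corners. The remaining weight can therefore be placed on the corners so that Eq.~(\ref{center}) holds.

In both cases $w_j\ge1/3n$ and $|{\bf P}_j|,|{\bf S}_j|\le Q$. For $\eta\le1/2$, the bound on the light shifts now follows from Eqs.~(\ref{gauge}) and (\ref{V}).

{\it Spectrum and heating rate of the ladder:} We return to the units $\hbar=2M=Q=1$ and take $U\ge1$. Below, $C$ denotes constants that do not depend on $F$, $U$, $\eta$ or ${\bf q}$. In the variables (\ref{gauge}) the ladder has the translation symmetry of the parent lattice: $u_j$ transforms as $a$, $v_j$ as $b$, and $f_j$ with the phase $e^{i{\bf q}\cdot\boldsymbol\ell}$. Its energy is
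\begin{align}
\mathcal E[\psi]={}&\sum_jw_j\big(\|({\bf p}+{\bf P}_j)u_j\|^2+\|({\bf p}-{\bf P}_j)v_j\|^2\big)\nonumber\\
&+\frac{\eta^2}{2n+1}\sum_j\|({\bf p}-{\bf S}_j)f_j\|^2+\langle V\rangle .
\end{align}
Let $E_P=\sum_jw_jP_j^2\le1$, and let $E_\nu({\bf q})$ be the ordered eigenvalues of $H-E_P$. We show that for small $\eta$
\begin{equation}
|E_\nu({\bf q})-\mu_\nu({\bf q})|\le C\eta ,\qquad \nu=1,2 .
\label{compare}
\end{equation}
The same proof covers any fixed number of bands. Note that $\mu_\nu\le C$, as dark trial functions supported inside one cell show.

For the upper bound, take any $\Psi=(a,b)$ and set $u_j=a$, $v_j=b$. By Eq.~(\ref{tele}) we can choose the $f_j$ so that every $T_j$ and $T_j'$ equals $\Xi/(2n+2)$. Then $\langle V\rangle=U\|\Xi\|^2$. Each $f_j$ is a combination of the six functions $e^{i{\bf Q}_l\cdot{\bf r}}a$ and $e^{-i{\bf Q}_l\cdot{\bf r}}b$, with constant coefficients of modulus at most one. Equation~(\ref{center}) removes the terms linear in ${\bf P}_j$, and so
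\[
\mathcal E[\psi]\le\mathcal E_2[\Psi]+E_P\|\Psi\|^2+C\eta^2\big(\mathcal E_2[\Psi]+\|\Psi\|^2\big).
\]
Since $\|\psi\|\ge\|\Psi\|$, the min-max principle gives $E_\nu\le\mu_\nu+C\eta^2$.

For the lower bound, let $\psi$ be a normalized combination of the lowest $\nu$ eigenstates of $H$, so that $\mathcal E[\psi]\le C$. Define $\Psi=(a,b)$ by $a=\sum_jw_ju_j$ and $b=\sum_jw_jv_j$. We need four estimates.

First, $|u_j-a|^2\le n\sum_i|u_{i+1}-u_i|^2$, and similarly for $v_j$. The first line of Eq.~(\ref{V}) then gives, for every $j$,
\begin{equation}
\|u_j-a\|,\ \|v_j-b\|\le C\eta/\sqrt U .
\label{rigid}
\end{equation}

Second, by the Cauchy-Schwarz inequality, the second line of Eq.~(\ref{V}) is at least $U|\sum_j(T_j+T_j')|^2$. Equations~(\ref{tele}) and (\ref{rigid}) then give $U\|\Xi\|^2\le\langle V\rangle+C\eta$.

Third, each $f_j$ is a signed sum of some of the $T_i$ or $T_i'$ and of at most three tap terms. The same inequality gives $\|f_j\|\le C$, so the even leg holds a population of at most $C\eta^2$. Together with Eq.~(\ref{rigid}), this gives $\|\Psi\|^2\ge1-C\eta^2$.

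Fourth, $\|{\bf p}a\|^2\le\sum_jw_j\|{\bf p}u_j\|^2\le C$ by convexity. The kinetic cross terms are
\begin{align*}
\langle u_j|{\bf P}_j\!\cdot{\bf p}|u_j\rangle={}&\langle a|{\bf P}_j\!\cdot{\bf p}|a\rangle+\langle u_j-a|{\bf P}_j\!\cdot{\bf p}\,u_j\rangle\\
&+\langle{\bf P}_j\!\cdot{\bf p}\,a|u_j-a\rangle .
\end{align*}
In the sum with weights $w_j$, the first term vanishes by Eq.~(\ref{center}), and the others are at most $C\eta$ by Eq.~(\ref{rigid}). The kinetic energy of the $u$ chain is therefore at least $\|{\bf p}a\|^2+E_P\|a\|^2-C\eta$, and likewise for $v$.

Adding these estimates, we obtain
\begin{equation}
\mathcal E_2[\Psi]+E_P\|\Psi\|^2\le\mathcal E[\psi]+C\eta .
\label{lower}
\end{equation}
By the third estimate, $\psi\mapsto\Psi$ is injective on these states. The min-max principle gives $\mu_\nu\le E_\nu+C\eta$, which proves Eq.~(\ref{compare}).

Now choose $U$ so that Eq.~(\ref{parent}) holds at both $U$ and $U/2$ with a tolerance $\epsilon'\ll\epsilon$, and then take $\eta\ll\epsilon'$. Neither choice involves $F$. Part (b) follows from Eqs.~(\ref{parent}) and (\ref{compare}).

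For part (a), let $\psi$ be the ground state at momentum ${\bf q}$. By Eq.~(\ref{lower}), its image $\Psi$ has an energy $\mathcal E_2$ within $O(\epsilon')$ of $\mu_1$. So does the zero mode of $\Pi$. Since $\mu_2-\mu_1>\frac34-\epsilon'$, the two agree up to a phase and an error $O(\sqrt{\epsilon'})$. Their overlap never vanishes, so the two bands have the same Chern number. There is one state per cell of area $8\pi^2/3\sqrt3Q^2$.

For part (c), use $\psi$ as a trial state at coupling $U/2$. Since $V\propto U$, this gives
\begin{equation}
\langle V\rangle\le2\,[E_1(U)-E_1(U/2)]\le2\epsilon'+C\eta .
\end{equation}
Equation~(\ref{H}) then bounds $\Gamma$, and the theorem is proved.

{\it Upper limits on the flux:} We use the following count. A periodic complex function whose wavevectors have length at most $K$ has, per unit area, at most
\begin{equation}
K^2/4\pi
\label{count}
\end{equation}
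non-degenerate zeros of each vorticity. To see this, add a small generic constant. These zeros survive, and all zeros become non-degenerate, with equal numbers of each sign. For a cell of area $\mathcal A$, the real and imaginary parts are Laurent polynomials in two variables, with exponents in a convex region of area $\mathcal AK^2/4\pi$. The Bernstein-Kushnirenko theorem~\cite{Bernstein} bounds the number of their isolated common zeros by twice this area, which gives Eq.~(\ref{count}).

Consider first any periodic $L$, with any number of beams, whose dark state is unique away from isolated points. The maximal minors of $2F$ independent rows form a dark vector $D({\bf r})$ with wavevectors of length at most $2Fk$. By Crofton's formula, the number of flux quanta equals the signed number of zeros of $e^\dagger D$ in the region $D\ne0$, averaged over constant unit vectors $e$. Hence~\cite{phases}
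\begin{equation}
|n_\phi|\lambda^2\le4\pi F^2\qquad\text{(dark states)},
\end{equation}
and the ladder is optimal up to a constant factor.

Consider next any periodic hermitian $V$ with wavevectors of length at most $2k$ and only $\Delta m=0,\pm1$ elements. This class contains all vector light shifts, as well as the nematic coupling $F_+F_z$ of Ref.~\cite{Cui}. Take a dressed state $\psi({\bf r})$ that is non-degenerate everywhere. Its number of flux quanta is the signed number of zeros of the component $\psi_{-F}$. Adding small constants to the $2F$ elements $V_{m,m+1}$ leaves this number unchanged, and makes their zeros non-degenerate and distinct.

Where none of these elements vanishes, $\psi_{-F}\ne0$, for otherwise the eigenvalue equation would force $\psi=0$. At a zero of $V_{m,m+1}$ the matrix splits into two blocks, and $\psi$ lies in one of them. If that block contains $-F$, then again $\psi_{-F}\ne0$. Otherwise, near that point,
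\[
\psi_{-F}=-\big[(V_<-E)^{-1}\big]_{-F,m}\,V_{m,m+1}\,\psi_{m+1},
\]
where $V_<$ is the block containing $-F$ and $E$ is the dressed energy. The first factor is a product of off-diagonal elements divided by a nonzero determinant, and the last factor is nonzero too. Every zero of $\psi_{-F}$ is thus a zero of one of the $V_{m,m+1}$, with the same vorticity. Equation~(\ref{count}) gives
\begin{equation}
|n_\phi|\lambda^2\le8\pi F\qquad(|\Delta m|\le1).
\label{linear}
\end{equation}

{\it Two Raman rings:} With $\Delta m=\pm2$ couplings, a non-degenerate dressed state can exceed Eq.~(\ref{linear}). Such couplings can close a spin manifold into a ring~\cite{Fabre}, and we use two rings. For integer $F\ge2$, order the sublevels $m<0$ as $-1,-3,\dots,-4,-2$, and call their amplitudes $a_0,\dots,a_{F-1}$. Order the others as $0,2,\dots,3,1$, with amplitudes $b_0,\dots,b_F$. With $a_F=a_0$, $b_{F+1}=b_0$ and $W>0$, let
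\begin{align}
\frac{\psi^\dagger V\psi}{W}={}&F\sum_{j=1}^{F}\big|a_j-e^{2ikx}a_{j-1}+i\sqrt2\,\delta_{j,F}\,b_0\big|^2\nonumber\\
+{}&(F+1)\sum_{j=1}^{F+1}\big|b_j-e^{2iky}b_{j-1}-i\sqrt2\,\delta_{j,F+1}\,a_0\big|^2\nonumber\\
+{}&\big[\sqrt2(1-2i)a_0^*b_0+\text{c.c.}\big]-4|a_0|^2-4|b_0|^2 .
\end{align}
Each term in the sums is a $\Lambda$ or tripod row, driven along $\pm\hat{\bf x}$ or $\pm\hat{\bf y}$. The last line is an rf coupling and two detunings.

We minimize this form over all amplitudes except $a_0$ and $b_0$. The first sum telescopes to $|(1-e^{2iFkx})a_0+i\sqrt2b_0|^2$, and the second does the same in $y$. With $\varphi_1=-2Fkx-\pi/2$ and $\varphi_2=2(F+1)ky-\pi/2$, what remains is the hermitian matrix $h$ with
\[
h_{11}=2\sin\varphi_1,\quad h_{22}=2\sin\varphi_2,\quad
h_{12}=\sqrt2\,(1+e^{i\varphi_1}+e^{i\varphi_2}).
\]
This is an anisotropic Haldane model~\cite{Haldane}, with
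\[
\det h=-2-4(1+\cos\varphi_1)(1+\cos\varphi_2)\le-2 .
\]
The element $h_{12}$ vanishes at $(\varphi_1,\varphi_2)=\pm(2\pi/3,-2\pi/3)$ with opposite vorticities, and $h_{11}-h_{22}=\pm2\sqrt3$ there. The negative eigenvector of $h$ therefore has Chern number $\pm1$.

The eliminated block of $V$ is positive, so $V$ also has exactly one negative eigenvalue. Let $Z$ map $(a_0,b_0)$ to the minimizing amplitudes. It sends the negative eigenvector of $h$ to a vector on which $V$ is negative, and this vector must overlap the lowest dressed state. The two thus carry the same flux. A square of side $\lambda/2$ covers the $\varphi$ torus $F(F+1)$ times, so
\begin{equation}
|n_\phi|\lambda^2=4F(F+1).
\end{equation}
This exceeds Eq.~(\ref{linear}) for all $F\ge6$, which includes Er and Dy. For Dy it is 288, while Eq.~(\ref{linear}) allows at most 201.

The dressed state is well isolated. With $N=2F+1$, block inversion gives $V^{-1}=G+Zh^{-1}Z^\dagger/W$. Here $G$ is the inverse of two chain Laplacians with fixed ends, so $\|G\|\le N/4W$. Up to phases, the minimizing $a_j$ interpolate linearly between $a_0$ and $a_0+i\sqrt2b_0$, and similarly for $b_j$, so $\|Z\|^2\le3N$. Finally, $|{\rm tr}\,h|\le4$ and $\det h\le-2$ give $\|h^{-1}\|\le1/(\sqrt6-2)$. Hence $V$ has no eigenvalue within $W/7N$ of zero.

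{\it Concluding remarks:} A large spin can supply a factor $F^2$ in the synthetic field, and can do so in a dark state. For Dy at 741~nm, the ladder has 21 times the flux density and gap of the flat dark lattice of Refs.~\cite{SC,Burba} at the same wavelength, and its gap bound tends to $h\times35$~kHz. Its flux density is close to the value $n_\phi\lambda^2\approx59$ of the 17-state lattice of Ref.~\cite{CM}, which is not dark, and it overtakes that lattice at large $F$. The rings exceed that value by a factor of about five for Dy, although they are not dark and we do not claim that their bands are flat. In the limit $\eta\to0$, $U\to\infty$, the ladder band is ideal, so known arguments~\cite{Wang,Ledwith} give Laughlin ground states for bosons with repulsive contact interactions.

The price is a strong and selective coupling. For Dy, the illustrative values $U=\hbar\Delta=20E_Q$ and $\eta=0.3$ require Rabi frequencies up to about $2\pi\times60$~MHz, and condition (i) requires the optical transitions to be split by much more than this. Our results hold for the hamiltonian of Eq.~(\ref{H}), and we have not evaluated the constants $C$. Off-resonant transitions and dipolar collisions lie outside this model and will have to be assessed for any specific experiment.

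\begin{thebibliography}{99}

\bibitem{Lin}
Y.-J. Lin, R. L. Compton, K. Jim\'enez-Garc\'{\i}a, J. V. Porto, and I. B. Spielman, Nature {\bf 462}, 628 (2009).

\bibitem{Cui}
X. Cui, B. Lian, T.-L. Ho, B. L. Lev, and H. Zhai, Phys. Rev. A {\bf 88}, 011601(R) (2013); arXiv:1303.6004.

\bibitem{Burdick}
N. Q. Burdick, Y. Tang, and B. L. Lev, Phys. Rev. X {\bf 6}, 031022 (2016).

\bibitem{Chalopin}
T. Chalopin {\it et al.}, Nat. Phys. {\bf 16}, 1017 (2020).

\bibitem{Cooper}
N. R. Cooper, Phys. Rev. Lett. {\bf 106}, 175301 (2011).

\bibitem{CD11}
N. R. Cooper and J. Dalibard, Europhys. Lett. {\bf 95}, 66004 (2011).

\bibitem{CM}
N. R. Cooper and R. Moessner, Phys. Rev. Lett. {\bf 109}, 215302 (2012). We quote their Eq.~(4) at the largest momentum transfer, $\kappa=2k$.

\bibitem{ND}
S. Nascimbene and J. Dalibard, {\it Emergence of a Landau level structure in dark optical lattices}, arXiv:2412.15038.

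\bibitem{SC}
O. E. Sommer and N. R. Cooper, {\it Ideal optical flux lattices}, arXiv:2509.01481.

\bibitem{Burba}
D. Burba, D. Borodinas, and G. Juzeli\=unas, {\it Aharonov-Casher Chern bands for ultracold dark state atoms}, arXiv:2606.00207.

\bibitem{Marte}
P. Marte, P. Zoller, and J. L. Hall, Phys. Rev. A {\bf 44}, R4118 (1991).

\bibitem{Campbell}
D. L. Campbell, G. Juzeli\=unas, and I. B. Spielman, Phys. Rev. A {\bf 84}, 025602 (2011).

\bibitem{Anderson}
R. P. Anderson {\it et al.}, Phys. Rev. Research {\bf 2}, 013149 (2020); arXiv:1907.08910.

\bibitem{CD13}
N. R. Cooper and J. Dalibard, Phys. Rev. Lett. {\bf 110}, 185301 (2013).

\bibitem{AC}
Y. Aharonov and A. Casher, Phys. Rev. A {\bf 19}, 2461 (1979); for periodic fields, B. A. Dubrovin and S. P. Novikov, Sov. Phys. JETP {\bf 52}, 511 (1980).

\bibitem{Simon}
B. Simon, J. Funct. Anal. {\bf 28}, 377 (1978). An increasing family of closed non-negative forms converges to its supremum in the strong resolvent sense. For compact resolvents, as here, the ordered eigenvalues converge.

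\bibitem{Bernstein}
D. N. Bernstein, Funct. Anal. Appl. {\bf 9}, 183 (1975).

\bibitem{phases}
The bound also covers couplings that are periodic only up to plane-wave factors on the rows and sublevels, as in Eq.~(\ref{gauge}). These factors add at most a bounded periodic term to the vector potential, so they do not change the mean flux. They can be made commensurate by an arbitrarily small change.

\bibitem{Fabre}
A. Fabre, J.-B. Bouhiron, T. Satoor, R. Lopes, and S. Nascimbene, {\it Simulating two-dimensional dynamics within a large-size atomic spin}, arXiv:2110.05269.

\bibitem{Haldane}
F. D. M. Haldane, Phys. Rev. Lett. {\bf 61}, 2015 (1988). Reading a Chern insulator in reciprocal space as a flux lattice is the method of Ref.~\cite{CM}.

\bibitem{Wang}
J. Wang, J. Cano, A. J. Millis, Z. Liu, and B. Yang, Phys. Rev. Lett. {\bf 127}, 246403 (2021).

\bibitem{Ledwith}
P. J. Ledwith, A. Vishwanath, and D. E. Parker, Phys. Rev. B {\bf 108}, 205144 (2023).

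\end{thebibliography}
\end{document}
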